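\documentclass[11pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\CS}{\mathcal{S}}
\newcommand{\Bd}{\boldsymbol{d}}
\newcommand{\Br}{\boldsymbol{r}}
\newcommand{\Ba}{\boldsymbol{a}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\Bx}{\boldsymbol{x}}
\newcommand{\Bpi}{\boldsymbol{\pi}}

\begin{document}

\title{Minimum-Length Scheduling by Column Generation:\\
The Square-Root Approximation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of emptying the queues of $N$ interfering links in the shortest time. Its standard exact algorithm is column generation, and we determine the exponent of the best approximation ratio that this algorithm guarantees in polynomially many iterations. The exponent is $1/2$. We prove that: (i) for every rate function and all demands, the schedule is within a factor $6\sqrt N$ of the optimum after $O(N\log N)$ iterations, and within a factor $K\ge4$ after $N^{O(1+N/K^2)}$ iterations; (ii) some executions need $2^{\Omega(N/K^2)}$ iterations to reach the factor $K$; and (iii) for every $\varepsilon>0$, there are networks on which \emph{every} execution remains a factor $N^{1/2-\varepsilon}$ away from the optimum for $2^{N^{\Omega(1)}}$ iterations. In the last result the demands are arbitrarily close to uniform and all dual solutions are unique. It holds for the Shannon rate, for threshold rates, and for every nonzero monotone rate function that tends to zero with the SINR. The same threshold applies to column generation for weighted fractional graph coloring.
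\end{abstract}

\section{Introduction}

Links that share a wireless channel slow each other down when they transmit together. To deliver a given backlog as early as possible, one must choose the groups of links to activate and the time to give to each group. This is a linear program (LP) with $N$ constraints and $2^N-1$ variables. The usual way to solve it is column generation. One solves the LP over the groups found so far, uses the optimal dual variables as link prices, and adds a group of maximum price-weighted sum-rate. A feasible schedule is available at every step. This paper asks how good that schedule is after a reasonable number of steps.

The scheduling problem goes back to Hajek and Sasaki \cite{HS88}. Column generation, which was developed in \cite{DW60,GG61} and is also standard for graph coloring \cite{MT96}, was applied to scheduling under interference constraints in \cite{BVY04,KWE10}. Angelakis, Ephremides, He and Yuan \cite{AEHY12} formulated the problem for arbitrary rate functions, and made column generation the exact algorithm of their framework under the name \emph{CG--exact}. Theorem 16(1) of \cite{AEHY12} states that its number of iterations is polynomial in $N$, on the ground that an LP can be solved with polynomially many separation steps. That fact concerns the ellipsoid method \cite{GLS81}, which generates different prices. We shall see that the statement fails when the prices are optimal duals.

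Little has been known about the worst case. In the dual, column generation is Kelley's cutting-plane method \cite{Ke60}, for which Dadush \emph{et al.} \cite{DHHW} note the absence of general quantitative convergence guarantees. Nemirovski's example \cite[Sec.~3.3.2]{Ne04} shows that Kelley's method can take exponentially long to minimize a convex function accurately, if ties are resolved badly. Zhang and Sandholm \cite{ZS24} proved exponential bounds for the related double oracle algorithm, with adversarial ties for extensive-form games and with arbitrary ties for partially observable stochastic games. Klein and Young \cite{KY} proved polynomial lower bounds for all algorithms that solve packing and covering problems through a pricing oracle. These results do not tell whether column generation soon finds a schedule within, say, a logarithmic factor of the optimum. The oracle is certainly strong enough for that: with suitably chosen prices, $O(N(\log N+\delta^{-2}))$ calls give a factor $1+\delta$ \cite{GKPV01}.

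Our contribution is to locate the threshold at $\sqrt N$. Column generation always reaches the factor $6\sqrt N$ in $O(N\log N)$ iterations, whatever the numerical data (Theorem~\ref{th:upper}). For smaller factors we determine the logarithm of the worst-case number of iterations up to a factor $O(\log N)$ (Theorems~\ref{th:upper} and \ref{th:ties}). Our main result, Theorem~\ref{th:main}, shows that the factor $N^{1/2-\varepsilon}$ can require exponentially many iterations under every tie-breaking rule and for essentially every rate function.

\section{System Model}

We use the model of \cite{AEHY12}. There are $N\ge2$ links, and link $i$ has demand $d_i>0$. A \emph{group} is a nonempty set of links. While group $c$ is active, link $i$ is served at rate $r_{ic}\ge0$, where $r_{ic}=0$ for $i\notin c$. Adding links to a group does not raise the rate of any of its members, and every link has a positive rate when it is alone.

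We measure the traffic of each link in a unit that makes its rate alone equal to one. This changes neither the schedules nor the behavior of the algorithm. The rate vector $\Br_c=(r_{1c},\dots,r_{Nc})$ then lies in $[0,1]^N$. For a vector $\Bpi$ we write $\pi(c)=\sum_{i\in c}\pi_i$ and call it the \emph{weight} of $c$. Logarithms are to base two.

\section{The Rate Function}
\label{sec:rate}

Our upper bound needs no further assumption. For the main lower bound we specify a symmetric \emph{compatibility} relation on the links, the complement of a conflict graph. A group is \emph{feasible} if its members are pairwise compatible. We require only the following of the rates.

\begin{condition}
\label{cond}
All members of a feasible group have rate one. If $i\in c$ and another member of $c$ is incompatible with $i$, then $r_{ic}<1/N$.
\end{condition}

The condition holds for the \emph{binary} rates that equal one in feasible groups and zero in all others. Scheduling is then weighted fractional coloring of the conflict graph.

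It can also be met when rates depend on the signal-to-interference-plus-noise ratio (SINR), that is, when the rate before normalization is
\[
F\Big(\frac{P_iG_{ii}}{\sigma^2+\sum_{k\in c\setminus\{i\}}P_kG_{ki}}\Big).
\]
Let $F$ be nondecreasing, with $F(\gamma)\to0$ as $\gamma\to0$ and $F(\gamma_0)>0$ for some $\gamma_0>0$. Put $P_i=\sigma^2=1$ and $G_{ii}=\gamma_0$. Put $G_{ki}=0$ for compatible pairs and $G_{ki}=\Lambda$ for the others, where $F(\gamma_0/(1+\Lambda))<F(\gamma_0)/N$. Thus every such $F$ realizes every compatibility relation. For the Shannon rate $\log(1+\gamma)$ one may take $\gamma_0=1$ and $\Lambda=2N$.

\begin{lemma}
\label{le:pricing}
Assume Condition~\ref{cond}. Let $\Bpi\ge0$ be nonzero, let $c$ maximize $\Br_c\cdot\Bpi$, and put $c^+=\{i\in c:\pi_i>0\}$. Then $c^+$ is a feasible group of maximum weight, $r_{ic}=1$ for $i\in c^+$, and every link of $c\setminus c^+$ is compatible with all links of $c^+$.
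\end{lemma}
\begin{proof}
Let $c'$ consist of the members of $c$ that are incompatible with some other member. Suppose that a highest-priced link $i$ of $c'$ has $\pi_i>0$. The links of $c'$ together contribute less than $\pi_i$ to $\Br_c\cdot\Bpi$. The feasible group $(c\setminus c')\cup\{i\}$ is then strictly better than $c$, a contradiction. So $c^+\cap c'=\emptyset$, which gives the feasibility of $c^+$ and the last assertion. Now $\Br_c\cdot\Bpi\le\pi(c^+)=\Br_{c^+}\cdot\Bpi$. Equality must hold, and the rest follows.
\end{proof}

\section{Linear Programming Formulation}

For a family $\CS$ of groups that contains all singletons, the shortest schedule using only $\CS$ is given by the dual pair of programs
\begin{align}
&\min\Big\{\sum_{c\in\CS}T_c\;:\;\sum_{c\in\CS}T_c\Br_c\ge\Bd,\ \ T_c\ge0\Big\},\label{eq:primal}\\
&\max\big\{\Bd\cdot\Bpi\;:\;\Br_c\cdot\Bpi\le1\ \ (c\in\CS),\ \ \Bpi\ge0\big\}.\label{eq:dual}
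\end{align}
Let $Z^*$ be their value when $\CS$ contains all groups. This is the minimum schedule length, and \eqref{eq:dual} is then the dual program of \cite{AEHY12}.

\emph{Column generation} starts with the singletons, that is, with the TDMA schedule. In iteration $t=0,1,\dots$ it finds the value $Z_t$ of \eqref{eq:primal} and an optimal solution $\Bpi^t$ of \eqref{eq:dual}. It then finds a group $c_t$ maximizing $\Br_c\cdot\Bpi^t$ over all groups. Denote the maximum by $\kappa_t$. If $\kappa_t\le1$ the schedule is optimal and the algorithm stops. Otherwise $c_t$ is added to $\CS$. An \emph{execution} is any run obtained by resolving the ties in these two choices.

The lengths $Z_t$ do not increase. Since $\Bpi^t/\kappa_t$ satisfies the dual constraints of all groups, we have Farley's bound \cite{Fa90}:
\begin{equation}
\label{eq:farley}
Z_t\le\kappa_tZ^*.
\end{equation}

\section{A Performance Guarantee for Arbitrary Rates}

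By \eqref{eq:farley}, it suffices to bound the number of iterations in which $\kappa_t$ is large. We show that each of them either raises a bounded potential or has a short signature that cannot recur. The division into two cases is modeled on Ruszink\'o's bound for cover-free families \cite{Ru94}. The potential is what allows arbitrary real rates.

\begin{theorem}
\label{th:upper}
Let $K\ge4$. For all rates and demands, every execution reaches $Z_t\le KZ^*$ for some
\[
t\le\frac K4\log N+\big(N\lceil2\log N\rceil\big)^{\lceil32N/K^2\rceil}.
\]
In particular, it reaches the factor $6\sqrt N$ in $O(N\log N)$ iterations.
\end{theorem}
\begin{proof}
We show that the right-hand side bounds the number of iterations with $\kappa_t>K$. For the analysis we maintain a convex combination $\Bx$ of the rate vectors of the groups in $\CS$, starting from $\Bx=(1/N,\dots,1/N)$. Thus $\Bx\cdot\Bpi^t\le1$ at the beginning of iteration $t$.

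Suppose that $\kappa_t>K$. Write $\Ba=\Br_{c_t}$ and $I=\{i:a_i>Kx_i/2\}$. The links outside $I$ contribute at most $K/2$ to $\Ba\cdot\Bpi^t$, so
\begin{equation}
\label{eq:excess}
\sum_{i\in I}a_i\pi_i^t>K/2.
\end{equation}
Call the iteration \emph{wide} if $|I|>8N/K$, and \emph{narrow} otherwise.

After a wide iteration, and only then, replace $\Bx$ by $(1-2/K)\Bx+(2/K)\Ba$. Every coordinate is multiplied by at least $1-2/K\ge2^{-4/K}$, and every coordinate in $I$ by at least twice that. Hence $\sum_i\log x_i$ grows by more than $4N/K$. This sum starts at $-N\log N$ and is never positive, so there are at most $(K/4)\log N$ wide iterations. It also follows that, at all times,
\[
x_i\ge N^{-1}\,2^{-(4/K)(K/4)\log N}=N^{-2}.
\]

Now consider a narrow iteration, and put $w=\lceil32N/K^2\rceil\ge4|I|/K$. The $\min\{w,|I|\}$ largest terms of \eqref{eq:excess} carry at least a fraction $4/K$ of the sum, so they total more than two. For their indices let $v_i$ be $a_i$ rounded down to an integer power of two, and let $v_i=0$ elsewhere. Then $\Bv\cdot\Bpi^t>1$. On the other hand $\Bv\le\Br_{c_t}$, so $\Bv\cdot\Bpi^{t'}\le1$ for every $t'>t$. Different narrow iterations therefore have different vectors $\Bv$.

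Each $\Bv$ has between one and $w$ nonzero entries. Each of these is a power of two with $1\ge v_i>a_i/2>x_i\ge N^{-2}$, which leaves $\lceil2\log N\rceil$ possible values. There are at most $(N\lceil2\log N\rceil)^w$ such vectors, and the theorem follows.
\end{proof}

\begin{remark}
The singletons are needed only to ensure that $\pi_i^t\le1$. The theorem therefore holds for every covering LP with $N$ rows, nonnegative coefficients and positive costs, provided that the initial columns include, for each row, one with the best ratio of coefficient to cost. It is enough to scale the costs to one and then the largest entry of each row to one. Also, if pricing is only accurate within a factor $\beta$, the same number of iterations gives the factor $\beta K$.
\end{remark}

\section{Complexity with Cardinality-Based Rates}

The quantity $N/K^2$ in Theorem~\ref{th:upper} is the right one. This can be seen with two classes of links, each having rates that depend only on the size of the group.

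\begin{theorem}
\label{th:ties}
Let $K\ge2$ be an integer and $\ell=\lfloor N/(16K^2)\rfloor\ge1$. There are an instance with $N$ links and unit demands, and an execution using basic dual solutions, such that $Z_t\ge\frac89KZ^*$ for all $t\le2^\ell$.
\end{theorem}
\begin{proof}
Put $k=K\ell$. Arrange $8Kk$ \emph{decoy} links in $k$ rows of length $8K$. The other $N'\ge8Kk$ links are \emph{targets}. Singletons and groups of at most $K$ targets have rate one. A group of decoys has rate $1/\ell$ if its size is between $2$ and $k$, and rate $1/k$ if it is larger. All other groups have rate zero. These rates are monotone.

The group of all decoys empties them in time $k$. Running each of the $N'$ cyclic intervals of $K$ targets for time $1/K$ empties the targets. Hence $Z^*\le k+N'/K\le9N'/(8K)$.

A \emph{word} is a set with one decoy from each row. A random word meets a fixed word in $\ell$ or more links with probability at most $\binom k\ell(8K)^{-\ell}\le(e/8)^\ell\le2^{-\ell}$. Greedy selection thus gives $2^\ell$ words, any two of which share at most $\ell$ links.

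At first all prices are one, and the best group is that of all decoys, with value $8K$. From then on the dual value is at most $N'+k$. In each of the next $2^\ell$ iterations, give price one to the targets and to the next selected word, and price zero to the other links. This is a vertex of \eqref{eq:dual} of value $N'+k$, so it is optimal. The word has value $k/\ell=K$ and no group has more, so we may add the word. The targets remain in singletons only, whence $Z_t\ge N'$.
\end{proof}

Consequently, for $4\le K\le\sqrt N/8$, the logarithm of the worst-case number of iterations needed for the factor $K$ lies between $\Omega(N/K^2)$ and $O((N/K^2)\log N)$.

This execution depends on an unfavorable choice among many optimal duals. One might hope that a careful choice, or a perturbation of the demands that makes the duals unique, would always prevent it. The next two sections show that this is not so.

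\section{A Network in Which the Prices Count}
\label{sec:base}

We construct a \emph{base network} whose prices run through the values of a binary counter. A circuit encoded in the dual constraints turns each counter value into a curve in a grid of links. Different curves are almost disjoint. Hence the current curve carries a large total price, although all earlier curves have been added to the LP. Pricing selects it together with a few counter links, and the new constraint advances the counter by one. Binary counters are familiar from lower bounds for pivot rules (see, e.g., \cite{AF}), and the simulation of circuits by LPs goes back to \cite{DLR79}.

Fix an integer $D\ge12$. Let $n$ be sufficiently large, let $b$ be a prime with $n^D\le b\le2n^D$, and put
\[
R=b^D,\qquad C=(2b)^D,\qquad s=b^3,\qquad L=ns,\qquad K=b^{D-4}.
\]
Then $2s<L\le b^4$ and $KL\le R$. Constants in $O(\cdot)$ may depend on $D$.

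\emph{Curves.}
A \emph{grid} has $R$ rows indexed by $\{0,\dots,b-1\}^D$ and $C$ columns indexed by $\{0,\dots,2b-1\}^D$, both ordered lexicographically. (From now on, ``column'' refers to a grid.) Two cells are \emph{comparable} if one is at most the other in both coordinates. We identify an integer $0\le x<2^n$ with its binary digits $x_1\dots x_n$, the most significant first, and put
\[
h_x(\xi)=(x_1+x_2\xi+\dots+x_n\xi^{n-1})\bmod b.
\]
Map each row $\rho$ to the column $\varphi_x(\rho)=(\mu_1,\dots,\mu_D)$ defined by
\[
\mu_0=0,\qquad\mu_l=\rho_l+h_x(\mu_{l-1}),\quad l=1,\dots,D.
\]
The map $\varphi_x$ is strictly increasing. A column $\mu$ lies in its range if and only if
\begin{equation}
\label{eq:range}
0\le\mu_l-h_x(\mu_{l-1})<b,\qquad l=1,\dots,D.
\end{equation}
The \emph{curve} $\Gamma_x$ consists of the $R$ cells $(\rho,\varphi_x(\rho))$. Let $\widehat\Gamma_x\supseteq\Gamma_x$ be the set of cells comparable with every cell of $\Gamma_x$. The following is proved in the Appendix.

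\begin{lemma}
\label{le:curves}
If $x\ne y$, then $|\Gamma_x\cap\widehat\Gamma_y|\le s$.
\end{lemma}

For $x\le2^n-2$, let $j(x)$ be the position of the last zero digit of $x$. The \emph{type} of $x$ is the pair consisting of $j(x)$ and the parity of $x_1+\dots+x_{j(x)-1}$. Two distinct numbers of the same type differ in at least two of their first $j(x)-1$ digits. We use one grid for each of the $2n$ possible types.

\emph{Links.}
The links are listed below in \emph{priority order}.
\begin{enumerate}
\item The \emph{core} links $v,u_1,\dots,u_L$.
\item The \emph{constants} $e_0,\dots,e_{L-1}$.
\item For $i=1,\dots,n$ in turn, the links $p_i,p_i',p_i'',\bar p_i$. Each of the last three is a NOT gate applied to its predecessor.
\item The gates, in topological order, of a circuit with inputs $p_1,\dots,p_n$. It consists of NOT gates and NAND gates with two distinct inputs. We interpret ``$p_i$ is true'' as $x_i=0$. For each column $\mu$ of each grid there is an output gate, which is false exactly when $x$ has the type of that grid and \eqref{eq:range} holds.
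\item A \emph{switch} for each column of each grid.
\item A \emph{guard} for each row and each column of each grid.
\item The \emph{cells} of the grids. Within a grid they are ordered by column, and within a column by row.
\end{enumerate}
The links in items 3 and 4 are the \emph{logic links}. For fixed $\mu$, each $h_x(\mu_{l-1})$ is a sum modulo $b$ of $n$ fixed numbers, each multiplied by a digit of $x$. So $O(n\log b)$ gates suffice for one output, and items 1--6 contain $O(b^{D+1})$ links in all.

\emph{Groups.}
The links are partitioned into \emph{parts}. Each row of a grid forms a part together with its guard, and each remaining link is a part by itself. The \emph{set-up groups} $B_1,\dots,B_m$ are the following, in the order given.
\begin{itemize}
\item[(a)] $\{v,u_1\},\dots,\{v,u_L\}$, and then $\{u_1,\dots,u_L\}$.
\item[(b)] $\{u_1,\dots,u_h,e_h\}$ for $1\le h<L$, and $\{u_1,g\}$ for each row guard $g$.
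\item[(c)] Each column together with its guard, in increasing order of columns within each grid.
\item[(d)] $\{e_s,z\}$ for each logic link $z$, and $\{e_1,o\}$ for each switch $o$.
\item[(e)] The \emph{defining groups} below, in reverse priority order of the links they define:
\[
\begin{array}{ll}
\{o,g\}&\text{defines the guard $g$ of the column with switch $o$},\\
\{e_s,z,o\}&\text{defines the switch $o$ of the column with output gate $z$},\\
\{e_s,a,z\}&\text{defines the gate $z=\mathrm{NOT}(a)$},\\
\{e_{2s},a,a',z\}&\text{defines the gate $z=\mathrm{NAND}(a,a')$}.
\end{array}
\]
\end{itemize}
Thus $m=O(b^{D+1})$. For $0\le x\le2^n-2$ and $j=j(x)$, the \emph{counting group} of $x$ is
\[
M_x=\{e_{(j-1)s}\}\cup\{p_i:i<j,\ x_i=0\}\cup\{\bar p_i:i<j,\ x_i=1\}\cup\{p_j\}\cup\Gamma_x,
\]
where $\Gamma_x$ is placed in the grid of the type of $x$. Replacing $\Gamma_x$ by $\widehat\Gamma_x$ defines the set $\widehat M_x$.

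\emph{Compatibility.}
Put $W_j=\{e_{(j-1)s},p_1,\bar p_1,\dots,p_{j-1},\bar p_{j-1},p_j\}$. The compatible pairs are exactly the following:
\begin{itemize}
\item two links in a common part or set-up group;
\item two comparable cells of the same grid;
\item two links of the same $W_j$, other than a pair $p_i,\bar p_i$;
\item a link of $W_j$ and a cell of a grid of type $(j,0)$ or $(j,1)$.
\end{itemize}
The counting groups are feasible. The links $p_i$ and $\bar p_i$ share no set-up group, so they are incompatible. This is the reason for the three negations between them.

A feasible group has at most $K$ links that are not cells. Indeed, items 1--3 contain $O(b^4)$ links. Within items 4--6, compatible pairs arise only from (e), so there are $O(b^{D+1})$ of them, and a feasible group has $O(b^{(D+1)/2})$ such links. Both numbers are $o(K)$. The cells of a feasible group form a chain in a single grid. Therefore every feasible group has size at most
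\[
\alpha=K+R+C=O(b^D).
\]

\emph{Prices.}
For a family $\CS$ of groups, always understood to contain the singletons, let
\[
\Pi(\CS)=\{\Bpi\ge0:\pi(c)\le1\text{ for all }c\in\CS\},\qquad
\psi(\Bpi)=(2L-1)\pi_v+2\sum_{h=1}^L\pi_{u_h}.
\]
The \emph{ordered price vector} $\Bpi[\CS]$ is the vertex of $\Pi(\CS)$ obtained by maximizing first $\psi$, and then each coordinate in priority order. We call $L\pi_i$ the \emph{level} of link $i$.

Lowering coordinates to zero preserves membership in $\Pi(\CS)$. Hence the core prices are determined by the constraints restricted to the core, and all later links are priced greedily. More precisely, a group $c\ni i$ gives link $i$ the \emph{allowance}
\[
L-(\text{sum of the levels of the members of $c$ that precede $i$}),
\]
and the level of $i$ is its smallest allowance.

Pricing is free to omit a link of price zero from a group. The next lemma will ensure that this never damages a set-up group.

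\begin{lemma}
\label{le:setup}
Let $\CS$ consist of the parts and $B_1,\dots,B_{k-1}$. Then every member of $B_k$ has a positive price in $\Bpi[\CS]$.
\end{lemma}
\begin{proof}
(a) Suppose that $h<L$ of the pairs are present. Since $2h<2L-1$, maximizing $\psi$ gives $\pi_v=1$ and $\pi_{u_{h+1}}=1$. With all $L$ pairs present, it gives $\pi_v=0$ and price one to every $u_h$. Once $\{u_1,\dots,u_L\}$ is also present, the largest $\psi$ for a given $\pi_v$ is
\[
(2L-1)\pi_v+2\min\{1,L(1-\pi_v)\}.
\]
Its unique maximum is at $\pi_v=1-1/L$, which forces level one for every $u_h$. No later set-up or counting group restricts the core further.

(b) The last link of each group has level $L$ before that group is added. Afterwards $e_h$ has level $L-h$ (also for $h=0$), and each row guard has level $L-1$. These levels are permanent, since these links come first in every other group containing them. In particular, the cells of a row have total level at most one.

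(c) The column guards have level $L$. The cells of the columns already added thus have level zero, and every cell of the next column has level one.

(d) The last link of each group has level $L$ before that group is added. Afterwards the logic links have level $s$, and the switches have level one.

(e) A defining group gives an allowance of at least $s$ to each logic link or switch that it contains but does not define. Because of the reverse order, the link about to be defined and all links preceding it therefore still have the positive levels that they had after (d).
\end{proof}

\begin{lemma}
\label{le:count}
Let $0\le x\le2^n-2$. Let $\CS$ consist of the parts, the set-up groups, and the groups $M_y$ with $y<x$. Put $\Bpi=\Bpi[\CS]$. Then:
\begin{enumerate}
\item $\pi(\widehat M_y)\le1$ for all $y<x$;
\item $\pi(M_x)>K+1$, and the positively priced members of any feasible group of maximum weight are exactly the links of $M_x$;
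\item a link outside $M_x$ that is compatible with all of $M_x$ belongs to $\widehat M_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The core, the constants and the row guards have the levels found above. Read level $s$ as true and level zero as false. With the bound $s$ from (d), the defining group of a NOT gate yields $s$ minus the level of its input. That of a NAND gate yields the minimum of $s$ and of $2s$ minus the sum of its input levels. These are the correct truth values, and no defining group lowers the level of its inputs.

We claim, by induction on $i$, that $p_i$ has level $s(1-x_i)$ and $\bar p_i$ has level $sx_i$. A group $M_y$ with $j(y)>i$ gives whichever of the two it contains an allowance of at least $(j(y)-1)s-(i-1)s\ge s$, so it has no effect. A group $M_y$ with $j(y)=i$ does not contain $\bar p_i$, and it gives $p_i$ the allowance
\[
s\cdot|\{i'<i:y_{i'}\ne x_{i'}\}|.
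\]
This is less than $s$ only for $y=x_1\dots x_{i-1}01\dots1$, when it is zero. That number is smaller than $x$ exactly when $x_i=1$. The claim follows for $p_i$, and through the three NOT gates for $\bar p_i$.

The circuit therefore evaluates its outputs at $x$. Call a column \emph{open} if it lies in the grid of the type of $x$ and in the range of $\varphi_x$. An open column has a switch of level one and a guard of level $L-1$. Every other column has a guard of level $L$, so its cells have level zero.

To price the remaining cells, disregard the counting groups for a moment. Every row and every open column can hold a total level of one. Greedy pricing then gives level one to the cell in the first row and first open column, to the cell in the second row and second open column, and so on. As $\varphi_x$ is increasing, these are the cells of $\Gamma_x$. All other cells get level zero.

We check that this assignment satisfies assertion 1. It then also satisfies the disregarded constraints, and so it is the ordered price vector. If $y<x$ has a different type from $x$, all cells of $\widehat M_y$ have level zero, and its other members were priced subject to the constraint of $M_y$. Suppose that $y$ has the same type, and put $j=j(x)$. Then $y$ and $x$ differ in at least two of their first $j-1$ digits. The members of $\widehat M_y$ that are not cells thus have total level at most
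\[
L-(j-1)s+(j-3)s+s=L-s.
\]
By Lemma~\ref{le:curves}, its cells add at most $s$. This proves assertion 1.

All members of $M_x$ have positive price, and $\pi(M_x)=(L+s+R)/L>K+1$. A feasible group with at most one positively priced cell has weight at most $K+1/L$. Two positively priced cells lie in different rows and columns, so no guard is compatible with both. A feasible group containing them therefore lies in the union of $W_j$ and their grid. The positively priced links of this union are exactly those of $M_x$, which proves assertion 2.

A link as in assertion 3 lies in the same union. Each link of $W_j\setminus M_x$ is some $p_i$ or $\bar p_i$ whose incompatible partner is in $M_x$. So the link is a cell, and it belongs to $\widehat\Gamma_x$.
\end{proof}

\section{Complexity under Arbitrary Tie-Breaking}

It remains to make the algorithm generate the set-up groups by itself, and to choose demands for which the ordered prices are the only optimal ones. We also add target links, which the algorithm will neglect while it counts.

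\begin{theorem}
\label{th:main}
For every $\varepsilon>0$ there is $\eta>0$ such that, for infinitely many $N$, there is a compatibility relation on $N$ links with the following property. For every rational $\zeta\in(0,1]$ there are demands in $[1,1+\zeta]$ such that, for all rates satisfying Condition~\ref{cond}, every execution of column generation has
\[
Z_t\ge N^{1/2-\varepsilon}Z^*\qquad\text{for all }t\le2^{N^\eta}.
\]
In each of these iterations the optimal dual solution is unique. For fixed $\varepsilon$, the relation and the demands can be constructed in time polynomial in $N$ and the encoding length of $\zeta$.
\end{theorem}
\begin{proof}
Take the base network with $D\ge\max\{12,3/\varepsilon\}$, and put
\[
A=\alpha+3,\qquad U=m+A+\alpha+2.
\]

\emph{The network.}
For each $k\le m$, add a \emph{slack link} $w_k$ and a \emph{block} of \emph{boosters} $\beta_{k1},\dots,\beta_{kA}$. Put
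\[
B_k'=B_k\cup\{w_k,\beta_{k1},\dots,\beta_{kA}\}.
\]
Declare each $\{w_k\}$, and each \emph{lane} $\{\beta_{1\lambda},\dots,\beta_{m\lambda}\}$, to be a new part. Let $Q=O(b^{D+1})$ be the number of parts, old and new. Each has fewer than $U$ links. Enlarge each to size $U$ with its own new \emph{filler} links, and from now on let ``part'' mean the enlarged part. Finally, add $Q$ disjoint \emph{target groups} of $K$ new links each. Then
\[
N=Q(U+K)=O(b^{2D+2}).
\]

Two links become compatible if they share a part, a group $B_k'$, or a target group. This creates no new compatible pair of base links. We shall use the following immediate facts about a feasible group.
\begin{itemize}
\item If it contains a filler or a target, it lies in one part or one target group, respectively.
\item If it contains $w_k$ and no filler, or two boosters of block $k$, it lies in $B_k'$.
\item It contains at most one slack link and at most $\alpha$ base links. Its boosters lie in one block or one lane.
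\end{itemize}
Continue the priority order with the slack links, the boosters by increasing block number, the fillers, and the targets. Define $\Pi(\CS)$ and $\Bpi[\CS]$ as before. The new links come last, so they do not affect the ordered prices of base links.

\emph{The demands.}
Number the links in priority order, put $H=3(N!)^2$, and define $\Bd$ by
\[
\Bd\cdot\Bpi=\sum_{i=1}^N\pi_i+\zeta\Big(H^{-1}\psi(\Bpi)+\sum_{i=1}^NH^{-i-1}\pi_i\Big).
\]
The demands lie in $[1,1+\zeta]$ and have polynomial encoding length.

Call $\CS$ \emph{regular} if, besides the singletons, it consists of an initial segment of the list
\begin{equation}
\label{eq:list}
\text{the $Q$ parts in any order},\quad B_1',\dots,B_m',\quad M_0,\dots,M_{2^n-2}.
\end{equation}
We claim that $\Bpi[\CS]$ is then the unique maximizer of $\Bd\cdot\Bpi$ over $\Pi(\CS)$.

In $\Bpi[\CS]$ every part belonging to $\CS$ has weight one, because its first filler takes whatever remains. Every link outside these parts occurs only in its singleton and has price one. So $\Bpi[\CS]$ maximizes $\sum_i\pi_i$.

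By Cramer's rule, each vertex of $\Pi(\CS)$ has a common denominator of at most $N!$. Compare $\Bpi[\CS]$ with another vertex at the first of the forms $\psi,\pi_1,\dots,\pi_N$ on which they differ. There $\Bpi[\CS]$ is larger by at least $(N!)^{-2}=3/H$. Relative to the coefficient of that form, all later forms can offset at most $1/(H-1)$. Hence $\Bpi[\CS]$ uniquely maximizes the expression multiplied by $\zeta$, and the claim follows.

\emph{The execution.}
We prove by induction that the algorithm follows \eqref{eq:list}. It generates the parts and the groups $B_k'$ exactly. In place of $M_x$, it generates a group whose rate vector lies between the indicator vectors of $M_x$ and $\widehat M_x$.

Suppose that this has been true so far, and that the list is not exhausted. Let $\CS$ be the corresponding regular family. The feasible region of the actual dual \eqref{eq:dual} is contained in $\Pi(\CS)$. It contains $\Bpi[\CS]$, by assertion 1 of Lemma~\ref{le:count}. So its unique optimum is $\Bpi[\CS]$. We apply Lemma~\ref{le:pricing} in three cases.

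\emph{Case 1: some part is missing.}
A missing part has weight $U$, and a part in $\CS$ has weight one. A feasible group without fillers has fewer than $U$ links. The feasible groups of maximum weight are therefore the missing parts. No outside link is compatible with the fillers of a part, so a missing part is generated exactly.

\emph{Case 2: the next group in the list is $B_k'$.}
For $k'<k$, the link $w_{k'}$ has price $1-\pi(B_{k'})$, so the boosters of block $k'$ have price zero. In each lane, the booster of block $k$ thus has price one and all other boosters have price zero. The link $w_k$ has price one. By Lemma~\ref{le:setup}, all members of $B_k'$ have positive price, and its weight exceeds $A$.

A feasible group not contained in $B_k'$ has at most one booster of block $k$. Its weight is at most one if it has a filler, at most $K$ if it has a target, and at most $\alpha+2$ otherwise. All three bounds are less than $A$. No outside link is compatible with all of $B_k'$, so $B_k'$ is generated exactly.

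\emph{Case 3: the next group in the list is $M_x$.}
All boosters now have price zero. A feasible group with a filler or a slack link lies inside a group of $\CS$, so it has weight at most one. A target group has weight $K$. Any other feasible group has the weight of its base links. By assertion 2 of Lemma~\ref{le:count}, the positively priced members of the generated group form $M_x$, and by Lemma~\ref{le:pricing} they have rate one. No new link is compatible with two cells in different rows and columns. By assertion 3 of Lemma~\ref{le:count}, the generated group therefore lies in $\widehat M_x$.

In each case $\kappa_t>1$, so the algorithm continues. This completes the induction.

\emph{The schedule length.}
The list \eqref{eq:list} has more than $2^n$ entries, and none of the groups generated for them contains a target. Thus $Z_t\ge QK$ for all $t\le2^n$. Running each part and each target group for time two meets all demands, so $Z^*\le4Q$. Hence
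\[
\frac{Z_t}{Z^*}\ge\frac{b^{D-4}}4=\Omega\Big(N^{\frac12-\frac5{2D+2}}\Big).
\]
Since $5/(2D+2)<\varepsilon$, the ratio is at least $N^{1/2-\varepsilon}$ for large $n$. Finally, $N=O(n^{D(2D+2)})$, so $n\ge N^\eta$ for $\eta=1/(3D^2)$ and large $n$.
\end{proof}

Together with Theorem~\ref{th:upper} and Section~\ref{sec:rate}, this gives the threshold.

\begin{corollary}
Fix either the binary rates, or any nondecreasing function $F$ of the SINR that is not identically zero and tends to zero at zero. Fix any tie-breaking rule. Column generation guarantees the factor $N^a$ in polynomially many iterations for every $a>1/2$, and for no $a<1/2$.
\end{corollary}

\begin{remark}
If $\zeta=0$, the vectors $\Bpi[\CS]$ are still optimal vertices of the dual. With unit demands, that is, for the fractional chromatic number itself, the same lower bound therefore holds when dual ties are resolved by the fixed lexicographic rule of Section~\ref{sec:base}.
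\end{remark}

\begin{remark}
For binary rates, compare the greedy algorithm \emph{TF--SR--exact} of \cite{AEHY12}, which runs a largest feasible group of backlogged links until a queue empties. It takes at most $N$ iterations and is within a factor $1+\ln N$ of the optimum, by the argument of Lov\'asz \cite{Lo75}. Indeed, let $\pi_i$ be the reciprocal of the size of the last group serving $i$. Group sizes do not increase, so the length is at most $\Bd\cdot\Bpi$. Every feasible group $c$ has $\pi(c)\le1+\frac12+\dots+\frac1{|c|}$, and duality gives the bound. On our networks, the exact algorithm thus needs exponentially many iterations merely to match this heuristic.
\end{remark}

\section{Conclusion}

We have shown that the approximation threshold of column generation for minimum-length scheduling is $\sqrt N$, up to a factor $N^{o(1)}$. A factor of order $\sqrt N$ is reached in nearly linearly many iterations for all rates and demands. A factor with any smaller exponent may need exponentially many, even with exact pricing, unique duals and almost uniform demands. Any better polynomial guarantee must come from a change in the algorithm, such as stabilized prices or a better starting schedule, or from additional structure in the network.

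Some questions remain. Our gain matrices do not come from a path-loss law, and the threshold for geometric networks may be different. Theorems~\ref{th:upper} and \ref{th:ties} differ by a logarithmic factor in the exponent. We also do not know whether the full bound $2^{\Omega(N/K^2)}$ holds when the duals are unique.

\appendix[Proof of Lemma~\ref{le:curves}]

The first $l$ digits of a row determine the first $l$ digits of its images under $\varphi_x$ and $\varphi_y$. Call a row prefix of length $l$ \emph{shared} if these two image prefixes agree. The empty prefix is shared. Call a shared prefix of length $l<D$ \emph{extensible} if $h_x(\mu_l)=h_y(\mu_l)$, where $\mu_l$ is the last common image digit and $\mu_0=0$. All $b$ one-digit extensions of an extensible prefix are shared, and no other prefix has a shared extension.

The last image digits of the $b$ extensions of an extensible prefix are consecutive integers, so they are distinct modulo $b$. Since $h_x-h_y$ is a nonzero polynomial modulo $b$ of degree less than $n$, fewer than $n$ of these extensions are extensible. Hence there are at most $n^l$ extensible prefixes of length $l$. The total number of shared prefixes is therefore at most
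\[
1+b(1+n+\dots+n^{D-1})\le bn^D\le b^2.
\]

Assign each row to its longest shared prefix. It suffices to show that at most $b$ of the rows assigned to a prefix contribute a cell to $\Gamma_x\cap\widehat\Gamma_y$. This is clear for a prefix of length $D$. An extensible prefix receives no rows.

For any other shared prefix, its $b$ extensions divide its rows into $b$ intervals. On each interval the two images first differ at the same digit, and that digit is constant for each map. So all values of $\varphi_x$ on the interval are above all values of $\varphi_y$ there, or all are below. In the first case, let $\rho^*$ be the last row of the interval. For every other row $\rho$ in it, we have $\rho<\rho^*$ and $\varphi_x(\rho)>\varphi_y(\rho^*)$. The cell $(\rho,\varphi_x(\rho))$ is then incomparable with a cell of $\Gamma_y$, and only $\rho^*$ can contribute. In the second case only the first row can contribute, by symmetry.

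Thus $|\Gamma_x\cap\widehat\Gamma_y|\le b\cdot b^2=s$. \qed

\begin{thebibliography}{99}

\bibitem{HS88} B.~Hajek and G.~Sasaki, ``Link scheduling in polynomial time,'' \emph{IEEE Trans. Inf. Theory}, vol.~34, 1988.

\bibitem{DW60} G.~B. Dantzig and P.~Wolfe, ``Decomposition principle for linear programs,'' \emph{Oper. Res.}, vol.~8, 1960.

\bibitem{GG61} P.~C. Gilmore and R.~E. Gomory, ``A linear programming approach to the cutting-stock problem,'' \emph{Oper. Res.}, vol.~9, 1961.

\bibitem{MT96} A.~Mehrotra and M.~A. Trick, ``A column generation approach for graph coloring,'' \emph{INFORMS J. Comput.}, vol.~8, 1996.

\bibitem{BVY04} P.~Bj\"orklund, P.~V\"arbrand, and D.~Yuan, ``A column generation method for spatial TDMA scheduling in ad hoc networks,'' \emph{Ad Hoc Networks}, vol.~2, 2004.

\bibitem{KWE10} S.~Kompella, J.~E. Wieselthier, A.~Ephremides, H.~D. Sherali, and G.~D. Nguyen, ``On optimal SINR-based scheduling in multihop wireless networks,'' \emph{IEEE/ACM Trans. Netw.}, vol.~18, 2010.

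\bibitem{AEHY12} V.~Angelakis, A.~Ephremides, Q.~He, and D.~Yuan, ``Minimum-length scheduling with finite queues: Solution characterization and algorithmic framework,'' arXiv:1207.4589, 2012.

\bibitem{GLS81} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver, ``The ellipsoid method and its consequences in combinatorial optimization,'' \emph{Combinatorica}, vol.~1, 1981.

\bibitem{Ke60} J.~E. Kelley, Jr., ``The cutting-plane method for solving convex programs,'' \emph{J. SIAM}, vol.~8, 1960.

\bibitem{DHHW} D.~Dadush, C.~Hojny, S.~Huiberts, and S.~Weltge, ``A simple method for convex optimization in the oracle model,'' arXiv:2011.08557.

\bibitem{Ne04} Y.~Nesterov, \emph{Introductory Lectures on Convex Optimization}. Kluwer, 2004.

\bibitem{ZS24} B.~H. Zhang and T.~Sandholm, ``Exponential lower bounds on the double oracle algorithm in zero-sum games,'' arXiv:2405.06797, 2024.

\bibitem{KY} P.~Klein and N.~E. Young, ``On the number of iterations for Dantzig--Wolfe optimization and packing-covering approximation algorithms,'' arXiv:cs/0205046.

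\bibitem{GKPV01} M.~D. Grigoriadis, L.~G. Khachiyan, L.~Porkolab, and J.~Villavicencio, ``Approximate max-min resource sharing for structured concave optimization,'' \emph{SIAM J. Optim.}, vol.~11, 2001.

\bibitem{Fa90} A.~A. Farley, ``A note on bounding a class of linear programming problems, including cutting stock problems,'' \emph{Oper. Res.}, vol.~38, 1990.

\bibitem{Ru94} M.~Ruszink\'o, ``On the upper bound of the size of the $r$-cover-free families,'' \emph{J. Combin. Theory Ser. A}, vol.~66, 1994.

\bibitem{AF} D.~Avis and O.~Friedmann, ``An exponential lower bound for Cunningham's rule,'' arXiv:1305.3944.

\bibitem{DLR79} D.~Dobkin, R.~J. Lipton, and S.~Reiss, ``Linear programming is log-space hard for P,'' \emph{Inf. Process. Lett.}, vol.~8, 1979.

\bibitem{Lo75} L.~Lov\'asz, ``On the ratio of optimal integral and fractional covers,'' \emph{Discrete Math.}, vol.~13, 1975.

\end{thebibliography}

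\end{document}
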